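# Concurrence and entanglement of formation through the collapse and revivals of a damped Jaynes–Cummings model

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Rendell and Rajagopal followed the entanglement of a phase-damped Jaynes–Cummings model (JCM) by means of a lower bound on the concurrence. Here the concurrence and the entanglement of formation of these 2×∞ mixed states are themselves determined, to leading order in the mean photon number $N$, during the collapse and near each revival. Both follow from one closed formula, proved with matching upper and lower bounds for any excitation-conserving state that varies slowly with photon number. For pure Bell-like blocks the concurrence grows during the collapse as $\sqrt{\kappa t}\,N^{-1/4}$, with an explicit coefficient. The projection bound and the negativity are at most of the order of its square. The leading term vanishes at an explicit damping rate of order $\kappa/\sqrt N$. For arbitrary $N$ and time, the projection bound is replaced by a stronger bound that is positive if and only if the state is entangled. The entanglement threshold of the initial states is found exactly.

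## I. INTRODUCTION

The JCM [1] couples a two-level atom to one field mode and displays collapses and revivals of the Rabi oscillations [2]. For pure states its entanglement is the entropy of the atom, whose behavior at large photon number is well understood [3]. For mixed states one must minimize over all pure-state decompositions. Wootters' solution of that problem [4] applies only to two qubits.

Work on the mixed-state JCM has therefore relied mainly on lower bounds. Following Bose et al. [5], Rendell and Rajagopal [6] projected the field onto adjacent photon numbers and averaged the two-qubit concurrences. They applied this concurrence lower bound (CLB) to their exact solution of the phase-damped model with Bell-like initial states. The negativity has also been used [7, 8], and both it and Gerjuoy's quantity [9] bound the concurrence from below [10]. Quesada and Sanpera [11] showed that these bounds all detect the same excitation-conserving states, and that they miss some entangled ones once four photon numbers are involved. None of them says how far it lies below the true value.

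Exact values are known in other settings. The closest is the formula of Manne and Caves [12] for rotationally invariant states of a spin $j$ and a spin ½. Recently Adesso and Fang [13] proved that the entanglement of formation of every finite-dimensional qubit–qudit state equals its entanglement cost. They also gave closed formulas for a special family and a numerical scheme for general states. To our knowledge, no formula has been available for the time-dependent states of ref. [6].

This paper gives such a formula, with a controlled error, and also decides separability exactly. In sec. II we set up the model. Section III contains the separability criterion. The formula, which is the main result, is stated in sec. IV and evaluated in sec. V. Section VI summarizes the results and their limits, and the Appendix contains the proof of the formula.

## II. FORMULATION OF THE PROBLEM

We use the resonant model of ref. [6], with time $\tau=\kappa t$ and damping rate $0\le\gamma<4$ in units of the coupling $\kappa$. In the interaction picture,

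$$\frac{d\rho}{d\tau}=-i\big[\hat a^\dagger|2\rangle\langle1|+\hat a|1\rangle\langle2|,\rho\big]+\frac\gamma2(\hat\sigma_z\rho\hat\sigma_z-\rho).\tag{1}$$

The initial state is

$$\rho(0)=\sum_n p(n)\Big[(1-\lambda)\big(p_{11}|n,1\rangle\langle n,1|+p_{22}|n,2\rangle\langle n,2|\big)+\lambda|\mathcal B_n\rangle\langle\mathcal B_n|\Big].\tag{2}$$

Here $p(n)=e^{-N}N^n/n!$ and $|\mathcal B_n\rangle=\sqrt{q_{11}}|n,1\rangle+e^{i\varphi}\sqrt{q_{22}}|n+1,2\rangle$, with $p_{11}+p_{22}=q_{11}+q_{22}=1$.

At all times $\rho$ commutes with $\hat K=\hat n-|2\rangle\langle2|$. Apart from the population $B_0$ of $|0,2\rangle$, it is a direct sum of blocks on $\{|n,1\rangle,|n+1,2\rangle\}$:

$$\begin{pmatrix}A_n&D_n\\D_n^*&B_{n+1}\end{pmatrix}=\frac{t_n}{2}\begin{pmatrix}1+z_n&x_n-iy_n\\x_n+iy_n&1-z_n\end{pmatrix}.\tag{3}$$

We call any state of this form a block state, and write $x^+=\max(x,0)$. The CLB is

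$$C_{\rm proj}=\sum_{n\ge0}G_n^+,\qquad G_n=|D_n|-\sqrt{A_{n+1}B_n}.\tag{4}$$

Reference [6] starts the sum at $n=1$ and normalizes it slightly differently; the difference is exponentially small in $N$. The negativity bound and Gerjuoy's bound are both at most $2C_{\rm proj}$, as follows from their expressions in ref. [11].

An unnormalized vector $\psi=|1\rangle u_1+|2\rangle u_2$ with Schmidt coefficients $s_1\ge s_2$ has

$$C(\psi)=2s_1s_2=2\sqrt{\|u_1\|^2\|u_2\|^2-|\langle u_1,u_2\rangle|^2},\qquad E_F(\psi)=\|\psi\|^2H_2\big(s_2^2/\|\psi\|^2\big),$$

where $H_2$ is the binary entropy. For a positive operator, $C$ and $E_F$ are the infima of the sums of these values over all decompositions $\sum_i|\psi_i\rangle\langle\psi_i|$. Separable means lying in the closed convex hull of product states. Two elementary facts will be used repeatedly.

**(F1)** Any state with the same diagonal as a block state $\rho$, and with $|\langle n,1|\cdot|n+1,2\rangle|\ge|D_n|$ for all $n$, can be turned into $\rho$ by mixing local unitaries. First average over $e^{i\theta\hat K}$. Then, for each $n$, apply an independent random phase to all photon numbers above $n$. This multiplies only the $n$-th coherence, by any chosen number of modulus at most one.

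**(F2)** With Hilbert–Schmidt norms,

$$|C(MM^\dagger)-C(M'M'^\dagger)|\le\|M-M'\|\,(\|M\|+\|M'\|).\tag{5}$$

For vectors this holds because the pair $(s_1,s_2)$ is a 1-Lipschitz function of $\psi$. The decompositions of $MM^\dagger$ are the columns of $MU$ with $UU^\dagger=1$ [14], so the general case follows from the Cauchy–Schwarz inequality. In particular, $C$ is continuous, vanishes on separable states, and does not increase under (F1).

## III. EXACT SEPARABILITY CRITERION FOR THE JCM DENSITY MATRIX

Consider real positive operators

$$S=\begin{pmatrix}S_1&X\\X^T&S_2\end{pmatrix},\qquad (S_1)_{nn}=A_n,\quad(S_2)_{nn}=B_n,\quad X_{n,n+1}\ge|D_n|,\tag{6}$$

and let $\Lambda(\rho)$ be the minimum of the trace norm $\|X-X^T\|_1$ over them. The minimum exists because positive operators with a fixed summable diagonal form a compact set in trace norm. With a photon cutoff, $\Lambda$ is a single semidefinite program.

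**Theorem 1.** *Every block state satisfies $C_{\rm proj}\le\Lambda(\rho)\le C(\rho)$. Moreover, $\Lambda(\rho)=0$ if and only if $\rho$ is separable.*

*Proof.* Take a decomposition of $\rho$ and replace every amplitude by its modulus. The resulting operator satisfies eq. (6), and the concurrence of each vector does not increase. For real vectors, $\|u_1u_2^T-u_2u_1^T\|_1=C(\psi)$. The triangle inequality gives $\Lambda\le C$.

Positivity of $S$ implies $X_{n+1,n}\le\sqrt{A_{n+1}B_n}$, so $(X-X^T)_{n,n+1}\ge G_n$. Pinching onto the pairs $\{n,n+1\}$ with $n$ even gives $\Lambda\ge2\sum_{n\text{ even}}G_n^+$. The same holds for odd $n$, and averaging gives $\Lambda\ge C_{\rm proj}$.

If $\Lambda=0$, the optimal $S$ is invariant under partial transposition of the atom. Kraus et al. [15] proved that every state on $\mathbb C^2\otimes\mathbb C^d$ with this invariance is separable. Hence every truncation of $S$ is separable, so is $S$, and by (F1) so is $\rho$. Conversely, a separable state has $\Lambda\le C=0$. ∎

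We also need explicit separable states. The following construction is in the spirit of the moment method for diagonal symmetric states [16]. Let $\pi_n(v)$ be probability densities on $v>0$ with means $B_n/A_n$. Integrate over $v$ the unnormalized projectors onto

$$\big(|1\rangle+\sqrt v\,|2\rangle\big)\otimes\sum_n\sqrt{A_n\pi_n(v)}\,|n\rangle.$$

The result has diagonal entries $A_n,B_n$. By (F1), a block state is therefore separable whenever

$$|D_n|\le\sqrt{A_nA_{n+1}}\int\sqrt{v\,\pi_n(v)\pi_{n+1}(v)}\,dv\quad\text{for all }n.\tag{7}$$

**Lemma.** *Restrict a block state to consecutive photon numbers on which $A_n,B_n>0$. Define $\alpha_n\in[0,\pi/2]$ and $\ell_n$ by*

$$|D_n|=\sqrt{A_nB_{n+1}}\cos\alpha_n,\qquad \ell_n=\tfrac12\ln\frac{A_nB_{n+1}}{A_{n+1}B_n}.$$

*If some $\sigma>0$ satisfies $\alpha_n\ge|\sigma+\ell_n/2\sigma|$ for all adjacent pairs, the restricted state is separable.*

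*Proof.* Under $\pi_n$, let $\ln\sqrt v$ be normal with variance $\sigma^2$ and mean $\frac12\ln(B_n/A_n)-\sigma^2$. Successive means differ by $\ell_n$. A Gaussian integral shows that the right side of eq. (7) equals

$$\sqrt{A_nB_{n+1}}\,\exp\big[-\tfrac12(\sigma+\ell_n/2\sigma)^2\big].$$

Now use $\cos\alpha\le e^{-\alpha^2/2}$. ∎

Equation (7) also settles the initial states. Put $P_1=(1-\lambda)p_{11}+\lambda q_{11}$ and $P_2=(1-\lambda)p_{22}$. Then *the state (2) is entangled if and only if*

$$\lambda^2q_{11}q_{22}>NP_1P_2.\tag{8}$$

To see this, note that $A_n=P_1p(n)$, $B_n=p(n)(P_2+\lambda q_{22}n/N)$ and $|D_n|=\lambda\sqrt{q_{11}q_{22}}\,p(n)$. Condition (8) is $G_0>0$, which implies entanglement. If it fails, then $P_1\ge\lambda q_{11}$ gives $G_n\le0$ for all $n$. Either the state is diagonal, or $P_2>0$ and we may take gamma densities of shape $n+NP_2/(\lambda q_{22})$ and scale $\lambda q_{22}/(NP_1)$. These have the required means and obey $\pi_{n+1}=(A_n/B_n)\,v\,\pi_n$. The right side of eq. (7) is then $\sqrt{A_{n+1}B_n}$, which proves separability.

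## IV. CLOSED FORMULA FOR THE ENTANGLEMENT

Define the fall of the inversion between neighboring blocks, the impurity of a block, and a combination of the two:

$$\Delta_n=\frac{z_n-z_{n+1}}2,\qquad m_n=\frac{1-x_n^2-y_n^2-z_n^2}4,\qquad d_n=\Big[\sqrt{\Delta_n^+}-\sqrt{m_n}\Big]^+.\tag{9}$$

**Theorem 2.** *Let $0<g\le\frac12$, and let $J$ be an interval of integers with $\sum_{n\in J}t_n\ge1-g^2$. Suppose that for every $n$ within distance $2/g$ of $J$, the blocks $n$ and $n\pm1$ have positive weight and*

$$|z_{n+1}-2z_n+z_{n-1}|\le g^2,\qquad|m_{n+1}-m_n|\le g^2,\qquad\Big|\ln\frac{t_n^2}{t_{n-1}t_{n+1}}\Big|\le g^2.\tag{10}$$

*Then, with absolute constants in the error terms,*

$$C(\rho)=2\sum_{n\in J}t_nd_n+O(g^{2/3}),\tag{11}$$

$$E_F(\rho)=\sum_{n\in J}t_nH_2(d_n^2)+O\big(g^{7/6}\ln(1/g)\big).\tag{12}$$

*Furthermore, $C_{\rm proj}=O(g)$. If $m_n\ge cg$ throughout $J$, for a sufficiently large absolute constant $c$, the restriction of $\rho$ to photon numbers in $J$ is separable.*

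The proof is in the Appendix. The sums in eqs. (11) and (12) can reach the orders $g^{1/2}$ and $g\ln(1/g)$, as they do below.

The quantity $d_n$ is a local counterpart of the result of Manne and Caves [12]. For weight $p\ge2j/(2j+1)$ on total spin $j-\frac12$, they found $E_F=H_2(d^2)$ with $d=[\sqrt p-\sqrt{2j(1-p)}]/\sqrt{2j+1}$. At large $j$ this agrees with eq. (9), with $\Delta\simeq1/(2j+1)$ and $m\simeq1-p$. Theorem 2 requires no rotational symmetry.

We now verify its hypotheses for the damped JCM. The conserved weights and the initial Bloch vectors are

$$t_n=p(n)\Big[(1-\lambda)\Big(p_{11}+\frac{Np_{22}}{n+1}\Big)+\lambda\Big],\qquad t_n\big(x_n(0)+iy_n(0)\big)=2\lambda\sqrt{q_{11}q_{22}}\,e^{i\varphi}p(n),$$

$$t_nz_n(0)=p(n)\Big[(1-\lambda)\Big(p_{11}-\frac{Np_{22}}{n+1}\Big)+\lambda(q_{11}-q_{22})\Big].\tag{13}$$

With $\Omega_n=2\sqrt{n+1}$, eq. (1) reads $\dot x=-\gamma x$, $\dot y=-\gamma y-\Omega_nz$, $\dot z=\Omega_ny$. Put $\tilde\Omega_n=(\Omega_n^2-\gamma^2/4)^{1/2}$. The solution of ref. [6] becomes

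$$z_n=e^{-\gamma\tau/2}\Big[z_n(0)\cos\tilde\Omega_n\tau+\frac{\Omega_ny_n(0)+\gamma z_n(0)/2}{\tilde\Omega_n}\sin\tilde\Omega_n\tau\Big],\qquad y_n=\frac{\dot z_n}{\Omega_n}.\tag{14}$$

The combination $y^2+z^2+\gamma yz/\Omega_n$ decays exactly as $e^{-\gamma\tau}$. Hence

$$4m_n=1-e^{-2\gamma\tau}x_n(0)^2-e^{-\gamma\tau}\big[y_n(0)^2+z_n(0)^2\big]+\frac\gamma{\Omega_n}\big[y_nz_n-e^{-\gamma\tau}y_n(0)z_n(0)\big].\tag{15}$$

Fix an integer $\nu\ge0$ and write

$$\tau=2\pi\nu\sqrt N+\tau',\qquad|\tau'|\le\sqrt N,\qquad g_0=\frac{|\tau'|+\ln N}{\sqrt N}.$$

Thus $\nu=0$ describes the collapse and $\nu\ge1$ the $\nu$-th revival. Take $J=\{|n-N|\le\sqrt N\ln N\}$. The weight outside $J$ is smaller than any power of $1/N$.

In eq. (14) we may replace $\tilde\Omega_n\tau$ by $\Phi_n=\tilde\Omega_n\tau-2\pi\nu n$. Treating $n$ as continuous on $|n-N|\le2\sqrt N\ln N$, we have

$$\partial_n\Phi=2\tau/\tilde\Omega_n-2\pi\nu=O(g_0),\qquad\partial_n^2\Phi=O(1/N).$$

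The coefficients of the sine and cosine are bounded, with first and second derivatives $O(1/N)$. So $y_n$ and $z_n$ have first differences $O(g_0)$ and second differences $O(g_0^2)$. Equation (15) gives $m_{n+1}-m_n=O(1/N+g_0/\sqrt N)=O(g_0^2)$. Equation (13) shows that the logarithm in eq. (10) is $O(1/N)$.

Therefore, for large $N$, *eqs. (11) and (12) hold with $g=c_\nu g_0$ whenever $g\le\frac12$, uniformly in $\lambda,p_{11},q_{11},\varphi$ and $\gamma$.* The constant $c_\nu$ depends only on $\nu$.

## V. DISCUSSION OF THE RESULTS

Let $\mathbf r=(x_0,y_0,z_0)$ denote, in this section, the initial Bloch vector (13) evaluated at $n+1=N$. Write $z_0+iy_0=Re^{i\varphi_0}$. The Bell-like states with $\lambda=1$ and $q_{11}=\frac12$ have $|\mathbf r|=1$ and $R=|\sin\varphi|$. A factored state with the atom in one level has $|\mathbf r|=R=1$. In general, eq. (13) gives $4m_n(0)=(1-|\mathbf r|^2)(1+o(1))$ on $J$.

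**Onset of the collapse, and the revivals.** Fix $\nu$ and $\tau'$, with $\tau>0$. Let $N\to\infty$ while

$$\mu=\sqrt N\,\big[1-|\mathbf r|^2+\gamma\tau(2-R^2)\big]$$

stays bounded. Put $n+1=N+\xi\sqrt N$. Expanding eqs. (14) and (15) gives, uniformly on $J$,

$$\sqrt N\,\Delta_n=\tfrac12R(\tau'-\pi\nu\xi)\sin\Theta(\xi)+o(1),\qquad4\sqrt N\,m_n=\mu+o(1),$$

where

$$\Theta(\xi)=2\tau\sqrt N-2\pi\nu N-\varphi_0+\tau'\xi-\tfrac12\pi\nu\xi^2.$$

The error in eq. (11) is $o(N^{-1/4})$. The central limit theorem then yields

$$C=N^{-1/4}\int\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\Big[\sqrt{2R\,[(\tau'-\pi\nu\xi)\sin\Theta(\xi)]^+}-\sqrt\mu\Big]^+d\xi+o(N^{-1/4}).\tag{16}$$

For $\mu=0$ and fixed $R>0$, the concurrence at a revival is thus of exact order $N^{-1/4}$. The CLB there is only $O(N^{-1/2}\ln N)$.

**The collapse region.** Let $1\ll\tau\ll\sqrt N$, $|\mathbf r|=1$, and $\gamma=\Gamma/\sqrt N$ with $\Gamma$ fixed. On $J$,

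$$\Delta_n=\frac{\tau}{2\sqrt N}\big[R\sin(\Phi_n-\varphi_0)+o(1)\big],\qquad4m_n=\frac{\tau}{\sqrt N}\big[\Gamma(2-R^2)+o(1)\big].$$

The increments of $\Phi_n$ are monotone and close to $\tau/\sqrt N$. For each fixed integer $j\ne0$, the Kusmin–Landau inequality [17] bounds the partial sums of $e^{ij\Phi_n}$ by $O(\sqrt N/\tau)$. The weights have total variation $O(N^{-1/2})$, so summation by parts gives $\sum_Jt_ne^{ij\Phi_n}=O(1/\tau)$. The phases are therefore asymptotically uniform, and

$$C=\frac{\sqrt\tau}{N^{1/4}}\left\{\frac1{2\pi}\int_0^\pi\Big[\sqrt{2R\sin\theta}-\sqrt{\Gamma(2-R^2)}\Big]^+d\theta+o(1)\right\}.\tag{17}$$

Without damping, and for fixed $R>0$, eqs. (17) and (12) give

$$C\sim c_*\frac{\sqrt{2R\tau}}{N^{1/4}},\qquad E_F\sim\frac{R\tau}{2\pi\sqrt N}\log_2\frac{\sqrt N}\tau,\tag{18}$$

where $c_*=(2\pi)^{-1}\int_0^\pi\sqrt{\sin\theta}\,d\theta\approx0.381$.

The CLB, the negativity and Gerjuoy's bound are $O(g)$, so their ratios to the true concurrence tend to zero. The growth of entanglement with the Bell phase observed in ref. [6] becomes the law $C\propto|\sin\varphi|^{1/2}$. Discarding the blocks with $n>2N$ changes none of the estimates, and for that finite-dimensional state $E_F$ is also the entanglement cost [13].

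The leading term of eq. (17) is positive exactly when $\gamma$ is below

$$\gamma_c=\frac{2R}{(2-R^2)\sqrt N}.\tag{19}$$

This threshold is the same throughout the collapse region.

**Strong mixing.** Suppose that $|\mathbf r|<1$ is fixed, or that $\gamma>0$ is fixed and $\tau\ge1$. Then $m_n$ is bounded below on $J$, because $m_n$ increases with time and obeys eq. (15). When $g\to0$, the last statement of Theorem 2 and eq. (5) show that $C$ is smaller than any power of $1/N$. In these time windows, the vanishing of the CLB for a factored mixed state thus reflects separability up to the Poisson tails.

**Radiation revivals.** The CLB of ref. [6] also has minima halfway between atomic revivals, where pure states are known to disentangle [3]. For half-integer $\nu$, the calculation of sec. IV bounds the second differences of $(-1)^nz_n$ by $g^2$. The argument leading to eq. (A1), applied to that sequence, gives

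$$\big|\sqrt{1+z_n}-\sqrt{1-z_{n-1}}\big|=O(g).$$

Since $t_{n-1}/t_n=1+O(g)$ on $J$, it follows that $\sum_n(\sqrt{A_n}-\sqrt{B_n})^2=O(g^2)$. By (F1), $\rho$ can be made from the pure state with amplitudes $u_1=(\sqrt{A_n})$ and $u_2=(\sqrt{B_n})$. Hence $C\le2\|u_1-u_2\|=O(g)$.

For undamped pure blocks with $R>0$, the two families of minima therefore have different depths. The concurrence is of order $N^{-1/4}$ at the atomic revivals and $O(N^{-1/2}\ln N)$ at the radiation revivals.

## VI. SUMMARY AND CONCLUDING REMARKS

The projection bound for the damped JCM has been improved in two ways. Theorem 2 determines the concurrence and the entanglement of formation to leading order during the collapse and near the revivals. The entanglement there is set by a competition between the gradient of the inversion and the impurity of the blocks. Theorem 1 supplies, for every $N$ and every time, a stronger bound that detects all entangled block states, including the bound entangled ones of ref. [11].

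The closed formula is asymptotic. Its proved relative error for the concurrence is $O(g^{1/6})$ when the leading term has full order, and no numerical accuracy is claimed at $N=5$ or $20$. At times a finite fraction of a period away from the revivals, the inversion is not slowly varying. There Theorem 1 still applies, but we have no closed expression for the concurrence.

## APPENDIX A: Proof of Theorem 2

The proof uses a smooth partition into windows, as in the localization method for Schrödinger operators [18]. The upper bound uses the relation between convex roofs and the Bures distance to separable states [19].

We may assume that $g$ is small, since otherwise the estimates follow by enlarging the constants. Local phases make every $D_n\ge0$. Put

$$\eta=g^{2/3},\quad L=\lceil1/\eta\rceil,\quad a_n^2=\frac{1+z_n}2,\quad b_n^2=\frac{1-z_n}2,\quad w_n=a_nb_n,$$

with $a_n,b_n\ge0$. Then $D_n=t_nw_n\cos\alpha_n$, $m_n=w_n^2\sin^2\alpha_n$, and $\Delta_n=a_n^2-a_{n+1}^2=b_{n+1}^2-b_n^2$. If $w_n=0$ we set $\alpha_n=\pi/2$.

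**1. Slow variation.** Let $n$ be within $1/(2g)$ of $J$. Move $j\le1/g+1$ steps in the direction in which the slope $z_{n+1}-z_n$ drives $z$ toward the nearer of $\pm1$. Since $|z|\le1$, eq. (10) gives

$$2j|\Delta_n|\le1-|z_n|+j^2g^2\le4w_n^2+j^2g^2.$$

The same argument applies to $\Delta_{n-1}$. Choosing $j=\lfloor2w_n/g\rfloor+1$, we get

$$|\Delta_n|,\ |\Delta_{n-1}|\le2gw_n+g^2.\tag{A1}$$

Each of $a_n^2,b_n^2,w_n^2$ changes by at most $|\Delta_n|$ in one step, and $w_n\le a_n,b_n$. It follows that $a_n,b_n,w_n$ each change by at most $g$. Hence

$$G_n\le t_n\big(a_nb_n-e^{-g^2/2}a_{n+1}b_{n-1}\big)=O(g)\,t_n$$

on $J$, which proves $C_{\rm proj}=O(g)$.

If $w_n\ge10g$, then $A_n,A_{n+1},B_n,B_{n+1}$ are positive and

$$2\ell_n=\ln\frac{t_n^2}{t_{n-1}t_{n+1}}-\ln\Big(1-\frac{\Delta_n}{a_n^2}\Big)-\ln\Big(1-\frac{\Delta_{n-1}}{b_n^2}\Big).$$

Both fractions involving $\Delta$ have modulus at most $2.1g/w_n$. Expanding, and using $|\Delta_n-\Delta_{n-1}|\le g^2$, gives

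$$2w_n^2\ell_n=\Delta_n+O(g^2),\qquad w_n\ell_n=O(g).\tag{A2}$$

With $\sigma=\sqrt g$ we therefore have $w_n|\sigma+\ell_n/2\sigma|=O(\sqrt g)$. If $m_n\ge cg$ with $c$ large, then $w_n\ge10g$ and this quantity is at most $\sqrt{m_n}\le w_n\alpha_n$. The Lemma proves the last statement of the theorem.

**2. Windows.** For $k\in\mathbb Z$, let

$$\chi_k(n)=L^{-1/2}\cos\frac{\pi(n-k)}{2L}\quad\text{for }|n-k|\le L,$$

and let it vanish elsewhere. Then $\sum_k\chi_k(n)^2=1$ and $\sum_k[\chi_k(n+1)-\chi_k(n)]^2\le\pi^2/4L^2$. Define

$$\rho_k=\chi_k(\hat K)\rho\chi_k(\hat K),\qquad\tilde\rho_k=\chi_k(\hat n)\rho\chi_k(\hat n),$$

with traces $W_k$ and $\tilde W_k$. Also put $\zeta_k^2=\mathrm{Tr}\,[\chi_k(\hat K)-\chi_k(\hat n)]^2\rho$. Then

$$\sum_k\zeta_k^2=O(\eta^2),\qquad\Big|\sqrt{W_k}-\sqrt{\tilde W_k}\Big|\le\zeta_k.\tag{A3}$$

For either measure $E=C$ or $E_F$,

$$\sum_kE(\tilde\rho_k)\le E(\rho)\le\sum_kE(\rho_k).\tag{A4}$$

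The right inequality holds because $\rho=\sum_k\rho_k$. The left holds because $\{\chi_k(\hat n)\}$ is a measurement on the field, and both pure-state measures are concave functions of the reduced atomic state.

Call $k$ good if it is within distance $L$ of $J$. For good $k$ and $|n-k|\le L$, eq. (10) and step 1 give

$$\Delta_n=\Delta_k+O(\eta^2),\quad m_n=m_k+O(\eta^2),\quad d_n=d_k+O(\eta),\quad|w_n-w_k|\le2\sqrt\eta.\tag{A5}$$

Let $e(s)$ be $2s\sqrt{1-s^2}$ for $C$ and $H_2(s^2)$ for $E_F$, continued by the value 1 for $s\ge1/\sqrt2$. In both cases $e$ is nondecreasing and is concave as a function of $s^2$.

**3. Upper bound in a good window.** For a given $\sigma$, put $\beta_n=\min(\pi/2,|\sigma+\ell_n/2\sigma|)$ if $w_n\ge10g$, and $\beta_n=\pi/2$ otherwise. We claim that $\sigma$ can be chosen so that

$$w_n\beta_n\le\sqrt{\Delta_k^+}+O(\eta)\qquad(|n-k|\le L).\tag{A6}$$

If $w_k\le4\sqrt\eta$, take $\sigma=\sqrt\eta$. Then $w_n\le6\sqrt\eta$, and eq. (A2) gives $w_n\beta_n=O(\eta+g/\sqrt\eta)=O(\eta)$.

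If $w_k>4\sqrt\eta$, take $\sigma=\omega/2w_k$ with $\omega=\sqrt{|\Delta_k|}+\eta$. By eq. (A1), $\omega=O(\sqrt{gw_k})$. The ratio $w_n/w_k$ lies in $[\frac12,\frac32]$ and equals $1+O(\sqrt\eta/w_k)$, and $\omega\sqrt\eta/w_k=O(\eta)$. Equations (A2) and (A5) therefore give

$$w_n\Big(\sigma+\frac{\ell_n}{2\sigma}\Big)=\frac12\Big[\frac{w_n}{w_k}\,\omega+\frac{w_k}{w_n}\,\frac{\Delta_k+O(\eta^2)}\omega\Big]=\frac12\Big(\omega+\frac{\Delta_k}\omega\Big)+O(\eta).$$

The last expression is $\sqrt{\Delta_k^+}+O(\eta)$, which proves the claim.

Form $\rho'$ from $\rho$ by increasing each $\alpha_n$ in the window by $\theta_n=(\beta_n-\alpha_n)^+$, keeping the diagonal fixed. The coherence vanishes wherever $\beta_n=\pi/2$. The Lemma applies to each run of photon numbers between such cuts, so $\chi_k(\hat n)\rho'\chi_k(\hat n)$ is separable. Since $w_n\alpha_n\ge\sqrt{m_n}$, eqs. (A5) and (A6) give $w_n\theta_n\le d_k+O(\eta)$.

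Write $\rho=MM^\dagger$ block by block. The two rows of block $n$ are plane vectors of lengths $a_n\sqrt{t_n}$ and $b_n\sqrt{t_n}$, at angle $\alpha_n$ to each other. Rotating them apart by $b_n^2\theta_n$ and $a_n^2\theta_n$, respectively, gives a factorization $\rho'=M'M'^\dagger$. The squared change in block $n$ is at most $t_nw_n^2\theta_n^2$. As $\rho'$ has the same diagonal as $\rho$,

$$\|\chi_k(\hat K)M-\chi_k(\hat n)M'\|\le\big(d_k+O(\eta)\big)\sqrt{W_k}+\zeta_k.\tag{A7}$$

Choose $U$ with $UU^\dagger=1$ so that the columns of $\chi_k(\hat n)M'U$ are product vectors. The columns of $\chi_k(\hat K)MU$ decompose $\rho_k$. The smaller Schmidt coefficient of each is at most its distance from the corresponding product vector. Equation (A7) and concavity then give

$$E(\rho_k)\le W_k\,e(d_k+\epsilon_k),\qquad\epsilon_k=O(\eta)+\zeta_k/\sqrt{W_k}.\tag{A8}$$

**4. Lower bound in a good window.** Assume $d_k>0$, since otherwise there is nothing to prove. Let $\Psi_n=a_n|n,1\rangle+b_n|n+1,2\rangle$, and consider $\psi_\parallel=\sum_{|n-k|<L}f_n\Psi_n$. Its smaller squared Schmidt coefficient is the minimum, over $|c_1|^2+|c_2|^2=1$, of

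$$\sum_n|c_1b_{n-1}f_{n-1}-c_2a_nf_n|^2.$$

Bound each cross term by

$$2|c_1c_2b_{n-1}a_nf_{n-1}f_n|\le|c_2a_nf_{n-1}|^2+|c_1b_{n-1}f_n|^2.$$

Collecting the coefficients of $|f_n|^2$ shows that the sum is at least $\sum_n|f_n|^2(|c_1|^2\Delta_{n-1}+|c_2|^2\Delta_n)$. Hence

$$C(\psi_\parallel)\ge2\sqrt{\delta(1-\delta)}\,\|\psi_\parallel\|^2,\qquad\delta=\Big[\min_{|n-k|\le L}\Delta_n\Big]^+=\Delta_k+O(\eta^2).\tag{A9}$$

The fraction of block $n$ orthogonal to $\Psi_n$ is

$$2w_n^2(1-\cos\alpha_n)=m_n+w_n^2(1-\cos\alpha_n)^2\le m_n+(m_n/w_n)^2.$$

Since $m_k<\Delta_k$, eqs. (A1) and (A5) give $m_n\le2gw_n+O(\eta^2)$. Combined with $m_n\le w_n^2$, this yields $m_n/w_n=O(\eta)$. The fraction is therefore at most some $\bar m=m_k+O(\eta^2)$ throughout the window; if $w_n=0$ it vanishes.

Split each vector of a decomposition of $\rho_k$ as $\psi=\psi_\parallel+\psi_\perp$, where $\psi_\perp$ is orthogonal to all $\Psi_n$. Then $\sum\|\psi_\perp\|^2\le\bar mW_k$. By eq. (5), $C(\psi)\ge C(\psi_\parallel)-2\|\psi\|\|\psi_\perp\|$. Sum over the decomposition and use eq. (A9) and the Cauchy–Schwarz inequality. Since $\delta$ and $\bar m$ are $O(g)$,

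$$C(\rho_k)\ge2W_k\Big[\sqrt{\delta(1-\delta)}\,(1-\bar m)-\sqrt{\bar m}\Big]\ge2W_k\big(d_k-O(\eta)\big).$$

Equations (5) and (A3) transfer this bound to $\tilde\rho_k$:

$$C(\tilde\rho_k)\ge2\tilde W_k(d_k-\tilde\epsilon_k),\qquad\tilde\epsilon_k=O\Big(\eta+\zeta_k/\sqrt{\tilde W_k}\Big).$$

When $\zeta_k>\sqrt{\tilde W_k}$ the inequality is trivial, because its right side can be made negative.

For normalized pure states, $E_F$ is a convex increasing function of $C$ [4]. Jensen's inequality therefore gives, for both measures,

$$E(\tilde\rho_k)\ge\tilde W_k\,e\big([d_k-\tilde\epsilon_k]^+\big).\tag{A10}$$

**5. Summation.** Count $|0,2\rangle$ as a block with index $-1$. The weights

$$t_n\chi_k(n)^2\qquad\text{and}\qquad A_n\chi_k(n)^2+B_{n+1}\chi_k(n+1)^2$$

are two probability distributions on pairs $(k,n)$. Both have marginal $t_n$ in $n$. Their marginals in $k$ are $W_k$ and $\tilde W_k$, respectively.

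Put $\bar d=d_n$ for $n\in J$ and $\bar d=0$ otherwise. Every window that meets a block in $J$ is good. To the pairs with $n\notin J$, whose total weight is at most $g^2$, assign error 1. Equations (A4), (A5), (A8) and (A10) give

$$\big\langle e([\bar d-\tilde\epsilon]^+)\big\rangle\le E(\rho)\le\big\langle e(\bar d+\epsilon)\big\rangle.$$

The left average uses the second distribution and the right average uses the first. By eq. (A3), $\langle\epsilon^2\rangle$ and $\langle\tilde\epsilon^2\rangle$ are $O(\eta^2)$. By eq. (A1), $\bar d=O(\sqrt g)$.

For the concurrence, $e$ is 2-Lipschitz and $e(\bar d)=2\bar d+O(g^{3/2})$. This proves eq. (11).

For the entanglement of formation, $e(s)=F(s^2)$ with $F(x)=H_2(\min(x,\frac12))$. The function $F$ is concave and nondecreasing with $F(0)=0$, so $|F(x)-F(x')|\le F(|x-x'|)$. On either side, the mean change of its argument is $O(\sqrt g\,\eta+\eta^2)=O(g^{7/6})$. Jensen's inequality bounds the error by $O(g^{7/6}\ln(1/g))$, which proves eq. (12). ∎

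## REFERENCES

1. E. T. Jaynes and F. W. Cummings, Proc. IEEE **51**, 89 (1963).
2. J. H. Eberly, N. B. Narozhny, and J. J. Sanchez-Mondragon, Phys. Rev. Lett. **44**, 1323 (1980).
3. J. Gea-Banacloche, Phys. Rev. Lett. **65**, 3385 (1990).
4. W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
5. S. Bose, I. Fuentes-Guridi, P. L. Knight, and V. Vedral, Phys. Rev. Lett. **87**, 050401 (2001).
6. R. W. Rendell and A. K. Rajagopal, arXiv:quant-ph/0301126.
7. S. Scheel, J. Eisert, P. L. Knight, and M. B. Plenio, arXiv:quant-ph/0207120.
8. S. J. Akhtarshenas and M. Farsi, arXiv:quant-ph/0702101.
9. E. Gerjuoy, arXiv:quant-ph/0301015.
10. K. Chen, S. Albeverio, and S.-M. Fei, Phys. Rev. Lett. **95**, 040504 (2005).
11. N. Quesada and A. Sanpera, arXiv:1305.2604.
12. K. K. Manne and C. M. Caves, arXiv:quant-ph/0506151.
13. G. Adesso and K. Fang, arXiv:2612.26557.
14. L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).
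15. B. Kraus, J. I. Cirac, S. Karnas, and M. Lewenstein, Phys. Rev. A **61**, 062302 (2000).
16. N. Yu, Phys. Rev. A **94**, 060101(R) (2016).
17. S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge University Press, 1991), Chap. 2.
18. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.
19. A. Streltsov, H. Kampermann, and D. Bruß, New J. Phys. **12**, 123004 (2010).
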